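\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Gdim}{Gdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}
\title[Finitely presented injective hulls]{On Ore Domains with
Finitely Presented Injective Hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a simple semihereditary right Ore domain, not a
division ring, over which every finitely presented right module has
a finitely presented injective hull. Its division ring of fractions
is generated by two elements as a right module. So the theorems
which force a right noetherian or right hereditary ring with
finitely generated injective hull to be artinian have no
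counterpart for Goldie rings, even for simple domains. We also show
that a semiprime right Goldie ring $R$ with finitely generated
injective hull $E$ is semisimple exactly when $E/R$ has finite
Goldie dimension, and that a division ring can be a finitely
generated module on both sides over a free algebra.
\end{abstract}

\maketitle

\section{Introduction.}

Let $R$ be a ring and $E(R_R)$ its injective hull. Injective hulls
are seldom finitely generated and, since the work of Rosenberg and
Zelinsky \cite{RZ}, a number of theorems have shown that their
finiteness is a severe restriction on the ring. Faith and Walker
\cite{FW} proved that a right noetherian ring whose cyclic right
modules have finitely generated injective hulls is right artinian.
Vinsonhaler \cite[Theorem A]{V} reached the same conclusion for
right noetherian rings with $E(R_R)$ finitely generated. Dinh, Guil
Asensio and L\'opez-Permouth \cite{DGL} then showed that
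``noetherian'' may be replaced by ``hereditary'', which settled a
problem from \cite{Du,GDW}. The rings whose cyclic modules have
cyclic injective hulls were studied by Caldwell \cite{Ca} and
Osofsky \cite{O}.

A natural question is how much of this comes from the finiteness of
the hull alone. Self-injective rings show that some further
hypothesis is needed, and the basic test case is that of a right
Ore domain $R$. Here $E(R_R)$ is the division ring $Q$ of right
fractions, and the question reads: \emph{if $Q$ is a finitely
generated right $R$-module, must $R$ equal $Q$?} The answer is yes
when $R$ is right noetherian or right hereditary, by the above
theorems. It is also yes when $R$ is left Ore, as one sees by
clearing denominators. We know of no earlier answer in general.

In this paper we show that the answer is no, even under a much
stronger finiteness hypothesis. Theorem \ref{main} gives, in every
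characteristic, a simple right semihereditary right Ore domain
$R\neq Q$ such that $Q=R+qR$ for some $q\in Q$ and \emph{the
injective hull of every finitely presented right $R$-module is
finitely presented}. In this respect $R$ behaves like an Artin
algebra. No set-theoretical hypothesis beyond ZFC is used. We
deduce that there is a countable simple domain of right global
dimension two with finitely presented injective hull (Corollary
\ref{countable}). Thus the theorem of \cite{DGL} fails in the next
global dimension, even for countable simple rings of Goldie
dimension one.

The domain is obtained as the stabilizer of a free cyclic
$S$-submodule of an $S$-$Q$-bimodule, where $S$ is a regular right
self-injective ring chosen in advance. The division ring $Q$ is
built by adjoining one free variable at a time, in the manner of
Cohn and Schofield \cite{Co,Sc}. The difficulty is to prescribe
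part of the action of the new variable without collapsing the
bimodule and without enlarging $S$. We do this by perturbing the
prescription with a generic element of $S$, which is supplied by
the Baire category theorem.

In Section 3 we locate the exact obstruction. A semiprime right
Goldie ring with finitely generated injective hull is semisimple if
and only if $E(R_R)/R$ has finite Goldie dimension (Theorem
\ref{boundary}). We also show that, if the Ore condition is given
up, a division ring can be finitely generated on both sides over a
free algebra. Section 4 records what we have not been able to
decide.

All rings are associative with identity, and ``regular'' applied to
a ring means von Neumann regular. We write $\Gdim$ for Goldie
dimension and $\cc$ for $2^{\aleph_0}$. The base field $k$ acts
centrally on all bimodules. Standard facts on injective modules and
rings of fractions can be found in \cite{L}.

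\section{Main Results.}

Throughout this section $k$ is a countably infinite field. Let us
call a module \emph{semihereditary} if its finitely generated
submodules are projective. We begin by collecting the properties of
these modules that will be needed.

\begin{lemma}\label{semi}
Let $S$ be a regular ring.
\begin{enumerate}
\item Let $L,L'$ be finitely generated submodules of a
semihereditary $S$-module $N$. Then $N/L'$ is semihereditary and
$L\cap L'$ is a direct summand of $L$.
\item Directed unions, extensions and direct sums of semihereditary
$S$-modules are semihereditary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A finitely generated submodule of a projective $S$-module is a
direct summand \cite[Theorem 1.11]{G}. So
$(L+L')/L'\cong L/(L\cap L')$ is projective for every finitely
generated $L\subseteq N$, which gives both statements.

(2) The case of directed unions is clear. If $N'$ and $N/N'$ are
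semihereditary and $L\subseteq N$ is finitely generated, then
$L/(L\cap N')$ is projective. Thus $L\cap N'$ is a direct summand
of $L$, so it is finitely generated and projective, and $L$ is
projective. The case of direct sums follows from the other two.
\end{proof}

Let $V$ be a $k$-vector space of dimension $\aleph_0$ and put
$\Xi=\End_k(V)$. We give $V$ the discrete topology and $\Xi$ the
topology of pointwise convergence. Since $V$ is countable,
$\Xi\cong V^{\omega}$ is a Polish space, and the ring operations
are continuous. A $d\times h$ matrix over $\Xi$ is the same thing
as a linear map $V^h\to V^d$.

\begin{lemma}\label{generic}
Let $B$ and $C$ be $d\times h$ matrices over $\Xi$. Assume that
every nontrivial $k$-linear combination of the rows
$B_1,\dots,B_d:V^h\to V$ of $B$ is onto. Then $C+sB$ is onto for a
comeager set of elements $s\in\Xi$.
\end{lemma}

\begin{proof}
Let $V_0\subseteq V$ be finite dimensional. We claim that there is
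a $w\in V^h$ such that $B_1w,\dots,B_dw$ are linearly independent
modulo $V_0$. This is a case of a lemma of Amitsur \cite{A}, which
we prove by induction on $d$. Choose $w_0$ such that
$B_1w_0,\dots,B_{d-1}w_0$ are independent modulo $V_0$. If $w_0$
does not already work, we may subtract from $B_d$ a combination of
the other rows and assume that $B_dw_0\in V_0$. Choose $w_1$ with
$B_dw_1\notin V_0+\sum_{j<d}kB_jw_0$. The vectors
\[
B_1(w_0+\lambda w_1),\ \dots,\ B_{d-1}(w_0+\lambda w_1),\ B_dw_1
\]
are independent modulo $V_0$ for $\lambda=0$, and hence for all but
finitely many $\lambda\in k$. For such a $\lambda\neq0$, the vector
$w=w_0+\lambda w_1$ proves the claim.

Now fix $t=(t_1,\dots,t_d)\in V^d$. The set of those $s$ for which
$t$ lies in the image of $C+sB$ is open. It is also dense: if $s$
is prescribed on $V_0$ and $w$ is as above, we can still require
that $s(B_jw)=t_j-C_jw$ for all $j$. As $V^d$ is countable, the
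lemma follows.
\end{proof}

The lemma handles countably many pairs $(B,C)$ at once, and we will
have to handle any number less than $\cc$. We therefore pass to a
larger ring. In the language of forcing, it is the Boolean-valued
version of $\Xi$ obtained by adding $\cc$ Cohen reals, but no
forcing is needed in the proof.

\begin{proposition}\label{ringS}
There is a regular right self-injective $k$-algebra $S$ of
cardinality $\cc$ with the following properties.
\begin{enumerate}
\item $S\cong S^2$ as left $S$-modules.
\item For every $0\neq\sigma\in S$ there is a central idempotent
$e$ with $e\sigma\neq0$ and $(1-e)\sigma\neq0$.
\item Let $(B^i,C^i)_{i\in I}$, with $|I|<\cc$, be pairs of
matrices over $S$, the two matrices of each pair having the same
size. Assume that every nontrivial $k$-linear combination of the
rows of each $B^i$ is right invertible. Then there is an $s\in S$
such that all the matrices $C^i+sB^i$ are right invertible.
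\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega=\Xi^{\cc}$. Call a function on $\Omega$
\emph{measurable} if it is a Borel function of countably many
coordinates. Call a subset of $\Omega$ \emph{negligible} if it is
contained in the preimage of a meager subset of $\Xi^J$, for some
countable $J\subseteq\cc$. The negligible sets form a
$\sigma$-ideal which, by the Baire category theorem, contains no
nonempty open set. Let $\Gamma$, $U$ and $S$ consist of the
measurable functions from $\Omega$ to $k$, $V$ and $\Xi$,
respectively, two functions being identified if they agree off a
negligible set. Then $\Gamma$ is a commutative regular ring, $U$ is
a $\Gamma$-module and $S$ is a $\Gamma$-algebra of cardinality
$\cc$.

The pointwise action identifies $S$ with $\End_\Gamma(U)$. Indeed,
the values of an endomorphism on a basis of $V$, viewed as constant
functions, determine a unique element of $S$ that agrees with it on
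all constants. The two maps then agree on $U$, because every
element of $U$ is constant on each piece of a countable measurable
partition.

A nonmeager Borel set is comeager in some nonempty basic open set.
Hence each nonzero idempotent of $\Gamma$ dominates the
characteristic function of a nonempty basic open subset of
$\Omega$, and orthogonal idempotents give disjoint open sets. In a
product of separable spaces, every family of disjoint nonempty open
sets is countable \cite[Chapter II, \S1]{Ku}. So every orthogonal
family of nonzero idempotents of $\Gamma$ is countable.

The module $U$ is nonsingular, as the annihilator of each element
is generated by an idempotent. Let $f:\mathfrak a\to U$ be a
homomorphism from an ideal of $\Gamma$, and let $(e_i)$ be a
maximal orthogonal family of nonzero idempotents in $\mathfrak a$.
This family is countable, so the $f(e_i)$ can be glued to a
$u\in U$ with $e_iu=f(e_i)$ for all $i$. Then $f$ agrees with
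multiplication by $u$ on the essential submodule
$\oplus_i e_i\Gamma$ of $\mathfrak a$, and hence on $\mathfrak a$.
Thus $U$ is injective. The endomorphism ring of a nonsingular
injective right module is regular and right self-injective
\cite[Corollary 1.23]{G}, so $S$ has these properties.

Property (1) holds because $V\cong V^2$ and $S$ contains $\Xi$. For
(2), take a coordinate on which $\sigma$ does not depend, and let
$e$ be the characteristic function of a nonempty proper clopen
subset of $\Xi$ in that coordinate.

To prove (3), choose right inverses for all the nontrivial
combinations of rows in question. Together with the $B^i$ and
$C^i$, they involve fewer than $\cc$ coordinates. Let $j$ be
another coordinate and put $s(\omega)=\omega_j$. The data belonging
to a fixed $i$ depend on a countable set $J$ of coordinates with
$j\notin J$. For comeager many $\omega\in\Xi^J$, the matrix
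$B^i(\omega)$ satisfies the hypothesis of Lemma \ref{generic}. By
that lemma and the Kuratowski--Ulam theorem
\cite[Theorem 8.41]{Ke}, the Borel set
\[
\{(\omega,\xi)\in\Xi^J\times\Xi\ :\
C^i(\omega)+\xi B^i(\omega):V^h\to V^d\text{ is onto}\}
\]
is comeager. On this set we get a Borel choice of right inverse by
sending each vector of a fixed basis of $V^d$ to its first preimage
in a fixed enumeration of $V^h$.
\end{proof}

Let $Q$ be a division $k$-algebra and let $A=Q_k\langle x\rangle$
be the coproduct of the $k$-algebras $Q$ and $k[x]$. A left
$A$-module is a left $Q$-space with a $k$-linear operator $x$. We
use three facts from \cite[Sections 2.2, 2.5 and 7.5]{Co}. The ring
$A$ is a fir. For each $r$, free modules over a fir satisfy the
ascending chain condition on $r$-generated submodules. Finally, $A$
embeds in its universal division ring of fractions $Q'$, and a
matrix over $A$ that has rank $\rho$ over $Q'$ factors over $A$ as
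$M_1M_2$, where $M_1$ has $\rho$ columns. The second half of the
next proof is a form of Higman's linearization.

\begin{lemma}\label{filtration}
Every finitely generated left $A$-submodule $Z$ of $Q'$ is the
union of a chain $Z_{-1}\subseteq Z_0\subseteq Z_1\subseteq\cdots$
such that:
\begin{enumerate}
\item $Z_{-1}$ is a finite dimensional $k$-subspace, the other
$Z_i$ are $Q$-subspaces, and $Z_0$ is finite dimensional over $Q$.
\item For every $i\geq0$ we have $xZ_{i-1}\subseteq Z_i$, and
$q\otimes z\mapsto qxz$ induces an isomorphism
$Q\otimes_k(Z_i/Z_{i-1})\cong Z_{i+1}/Z_i$.
\end{enumerate}
For $Z=A$ we may take $Z_{-1}=0$ and $Z_0=Q$.
\end{lemma}

\begin{proof}
For $Z=A$ we use the filtration by degree. In general, let
$\mathbf z$ be a column of $r$ generators of $Z$ and let
$K\subseteq A^r$ be the module of rows $a$ with $a\mathbf z=0$.
Finitely many elements of $K$ form a matrix $M$ of some rank
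$\rho\leq r$ over $Q'$. Write $M=M_1M_2$ as above. The columns of
$M_1$ are independent over $Q'$, so $M_2\mathbf z=0$. Thus every
finite subset of $K$ lies in an $r$-generated submodule of $K$. A
maximal $r$-generated submodule of $K$ must then be $K$, and $Z$ is
finitely presented.

Write each of finitely many defining relations as a sum of terms
$q_0xq_1\cdots xq_hz$, where $q_j\in Q$ and $z$ is one of the
generators. Let $Z_{-1}\subseteq Z$ be the $k$-span of all the
tails $q_jx\cdots xq_hz$, $1\leq j\leq h$, of these terms. Let
$Z_0$ be the $Q$-span of the generators, $Z_{-1}$ and $xZ_{-1}$.

Put $\widetilde Z_i=Z_i$ for $i=-1,0$. For $i\geq0$, choose a
$k$-complement $Y_i$ of $\widetilde Z_{i-1}$ in $\widetilde Z_i$
and put $\widetilde Z_{i+1}=\widetilde Z_i\oplus(Q\otimes_kY_i)$.
The union $\widetilde Z$ becomes an $A$-module if $x$ acts on
$Z_{-1}$ as it does in $Z$, and on $Y_i$ by $y\mapsto1\otimes y$.
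It has a chain of the required kind, and the inclusion
$Z_0\subseteq Z$ extends to an $A$-homomorphism
$\widetilde Z\to Z$. The entries of $\mathbf z$ generate
$\widetilde Z$. They also satisfy the defining relations of $Z$ in
$\widetilde Z$, since these relations are evaluated inside $Z_0$.
Hence $\widetilde Z\to Z$ is an isomorphism.
\end{proof}

From now on $S$ is the ring given by Proposition \ref{ringS}. The
following proposition is the key step of the construction.

\begin{proposition}\label{step}
Let $Q$ be a division $k$-algebra with $|Q|<\cc$, let $N$ be an
$S$-$Q$-bimodule that is semihereditary over $S$, and let $n\in N$
have zero annihilator in $S$. Let $L$ be a finitely generated
$S$-submodule of $N$ and $\varphi\in\Hom_S(L,N)$. Then $N$ embeds,
as an $S$-$Q$-bimodule, in an $S$-$Q'$-bimodule $N'=NQ'$ that is
semihereditary over $S$ and in which
\[
ux-\varphi(u)\in Sn\qquad\text{for all }u\in L.
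\]
\end{proposition}

\begin{proof}
Since $L$ is projective and $S\cong S^2$, we have $L=Sl$, where the
annihilator of $l$ is $S(1-\varepsilon)$ for an idempotent
$\varepsilon$. Put $v=\varphi(l)$, so that $\varepsilon l=l$ and
$\varepsilon v=v$.

Consider all pairs $(\alpha,\beta)$ of matrices over $Q$ of the
same size, say $d\times r$, such that the rows of $\beta$ are
linearly independent over $k$. There are fewer than $\cc$ such
pairs. The rows of $l\alpha-v\beta$ and of $-n\beta$ generate a
projective $S$-submodule of $N^r$. By embedding this submodule in
some $S^h$, we turn $l\alpha-v\beta$ and $-n\beta$ into $d\times h$
matrices $C$ and $B$ over $S$. A nontrivial $k$-linear combination
of the rows of $-n\beta$ has an entry $nq$ with $0\neq q\in Q$, so
its annihilator in $S$ is zero. Over a regular ring, a row with
zero left annihilator is right invertible. Therefore Proposition
\ref{ringS}(3) gives a single $s\in S$ such that, for all these
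pairs,
\begin{equation}\label{indep}
\text{the rows of }\ l\alpha-(v+sn)\beta\ \text{ are left linearly
independent over }S.
\end{equation}

Define $\psi\in\Hom_S(L,N)$ by $\psi(l)=\varepsilon(v+sn)$. Then
$\psi-\varphi$ takes its values in $Sn$. For any left $A$-module
$Z$, let $\Phi(Z)$ be the cokernel of the $S$-linear map
\[
\theta_Z:L\otimes_kZ\longrightarrow N\otimes_QZ,\qquad
u\otimes z\longmapsto u\otimes xz-\psi(u)\otimes z,
\]
which is natural in $Z$.

We claim that $\theta_Z$ is injective for every $Z$. Write an
element of its kernel as $\sum_j\sigma_jl\otimes z_j$, where
$\sigma_j\in S\varepsilon$ and the $z_j$ are independent over $k$.
Choose $y_1,\dots,y_r\in Z$ independent over $Q$, and matrices
$\alpha,\beta$ over $Q$, with $z_j=\sum_i\beta_{ji}y_i$ and
$xz_j=\sum_i\alpha_{ji}y_i$. The rows of $\beta$ are independent
over $k$, and comparing the coefficients of $y_i$ gives
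\[
\sum_j\sigma_j\bigl(l\alpha_{ji}-(v+sn)\beta_{ji}\bigr)=0
\qquad\text{for all }i.
\]
By \eqref{indep}, all the $\sigma_j$ vanish, and the claim is
proved. The snake lemma now shows that $\Phi$ is an exact functor.

Let $N'=\Phi(Q')$. Right multiplications are $A$-endomorphisms of
$Q'$, so $N'$ is an $S$-$Q'$-bimodule. By exactness, $N'$ is the
directed union of the $\Phi(Z)$, where $Z$ ranges over the finitely
generated $A$-submodules of $Q'$. Fix such a $Z$, with a chain as
in Lemma \ref{filtration}. For $i\geq0$, let $\Phi_i$ be the
cokernel of the restriction
$L\otimes_kZ_{i-1}\to N\otimes_QZ_i$ of $\theta_Z$. The map
induced by $\theta_Z$ on successive factors,
\[
L\otimes_k(Z_i/Z_{i-1})\longrightarrow N\otimes_Q(Z_{i+1}/Z_i)
\cong N\otimes_k(Z_i/Z_{i-1}),
\]
comes from the inclusion $L\subseteq N$, so it is injective. It
follows that $\Phi(Z)$ is the union of the chain
$\Phi_0\subseteq\Phi_1\subseteq\cdots$ and that each
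$\Phi_{i+1}/\Phi_i$ is a direct sum of copies of $N/L$. Also,
$\Phi_0$ is the quotient of a finite direct sum of copies of $N$ by
a finitely generated submodule. By Lemma \ref{semi}, $\Phi(Z)$ is
semihereditary, and so is $N'$.

For $Z=A$ we have $\Phi_0=N$. Hence $u\mapsto u\otimes1$ embeds $N$
in $N'$. By the definition of $\theta_{Q'}$, we have $ux=\psi(u)$
in $N'$ for all $u\in L$.
\end{proof}

\begin{corollary}\label{bimodule}
There are a division $k$-algebra $Q$ of cardinality $\cc$ and an
$S$-$Q$-bimodule $N$, semihereditary over $S$ and containing a free
$S$-module with basis $\{n,n'\}$, with the following property. For
every finitely generated $S$-submodule $L\subseteq N$ and every
$\varphi\in\Hom_S(L,N)$, there is a nonzero $x\in Q$ such that
$ux-\varphi(u)\in Sn$ for all $u\in L$.
\end{corollary}

\begin{proof}
We build an ascending chain $(Q_\gamma,N_\gamma)_{\gamma<\cc}$ with
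$|Q_\gamma|\leq\aleph_0+|\gamma|$ and $|N_\gamma|=\cc$, starting
from $Q_0=k$ and $N_0=Sn\oplus Sn'$. Fix a surjection
$\gamma\mapsto(f(\gamma),g(\gamma))$ from $\cc$ onto
$\cc\times\cc$ with $f(\gamma)\leq\gamma$. Once $N_\gamma$ is
defined, list its pairs $(L,\varphi)$ in a sequence of length
$\cc$. Obtain $(Q_{\gamma+1},N_{\gamma+1})$ by applying Proposition
\ref{step} to $(Q_\gamma,N_\gamma)$ and to the $g(\gamma)$-th pair
listed for $N_{f(\gamma)}$. At limit stages, and at the end, take
unions. They are semihereditary by Lemma \ref{semi}. Every pair
$(L,\varphi)$ for the final union comes from some $N_\gamma$, so it
has been treated.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
There is a $k$-algebra $R$ of cardinality $\cc$ with the following
properties.
\begin{enumerate}
\item $R$ is a simple right semihereditary right Ore domain, and it
is not a division ring.
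\item Its division ring of fractions $Q=E(R_R)$ is a finitely
presented right $R$-module, and $Q=R+qR$ for some $q\in Q$.
\item The right $R$-module $Q/R$ is injective, and
$\End_R(Q/R)\cong S$.
\item Every finitely presented right $R$-module has a finitely
presented injective hull.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Q$, $N$, $n$ and $n'$ as in Corollary \ref{bimodule}, and put
\[
P=Sn,\qquad R=\{x\in Q: Px\subseteq P\},\qquad T=N/P.
\]
Then $R$ is a subalgebra of $Q$, and $T$ is an $S$-$R$-bimodule
which is semihereditary over $S$. In this proof $L$ and $L'$ always
denote finitely generated $S$-submodules of $N$, and we write
$L^\circ=\{x\in Q:Lx\subseteq P\}$. Thus $P^\circ=R$, and
$(Pb^{-1})^\circ=bR$ for $0\neq b\in Q$.

Since $L$ is projective, any $S$-linear map $L\to T$ lifts to $N$.
So Corollary \ref{bimodule} gives an exact sequence of right
$R$-modules
\begin{equation}\label{exact}
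0\longrightarrow L^\circ\longrightarrow Q\longrightarrow
\Hom_S(L,T)\longrightarrow0,
\end{equation}
in which $x\in Q$ is sent to the map $u\mapsto ux+P$. The case
$\varphi=0$ of that corollary shows that $L^\circ\neq0$. From
\eqref{exact} we get
\begin{equation}\label{factor}
L^\circ/L'^\circ\cong\Hom_S(L'/L,T)\qquad
\text{whenever }L\subseteq L'.
\end{equation}
Here $L'/L$ is finitely generated projective, hence isomorphic to a
direct summand of $S$. Therefore the module in \eqref{factor} is
isomorphic to a direct summand of $T_R$.

\smallskip
\emph{The Ore condition and the proof of (2).} Given $z\in Q$,
choose $0\neq b\in(P+Pz)^\circ$. Then $b\in R$ and $zb\in R$. So
$R$ is a right Ore domain with division ring of fractions $Q$. In
particular, $Q=E(R_R)$ and $|R|=\cc$. For $L=P$, the sequence
\eqref{exact} identifies $Q/R$ with $T\neq0$, so $R\neq Q$.

Given $t\in T$, apply \eqref{exact} to the map $P\oplus Sn'\to T$
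that vanishes on $P$ and sends $n'$ to $t$. We obtain an $x\in R$
with $(n'+P)x=t$. Hence $T_R$ is cyclic, that is, $Q=R+qR$ for some
$q$. If $0\neq b\in L^\circ$, then $L\subseteq Pb^{-1}$, and
\eqref{factor} shows that $L^\circ/bR$ is cyclic. So every
$L^\circ$ is generated by two elements. The kernel of the
epimorphism $R^2\to Q$, $(r,r')\mapsto r+qr'$, is isomorphic to
$\{r'\in R:qr'\in R\}=(P+Pq)^\circ$. This proves (2).

\smallskip
\emph{The proof of (1).} By Lemma \ref{semi}, $L\cap L'$ is
finitely generated. We check that
$(L\cap L')^\circ=L^\circ+L'^\circ$. If $x\in(L\cap L')^\circ$,
there is an $S$-linear map $L+L'\to T$ that vanishes on $L$ and is
induced by $x$ on $L'$. By \eqref{exact} it is induced by some
$y\in Q$, and then $y\in L^\circ$ and $x-y\in L'^\circ$. The other
inclusion is clear. Consequently, for nonzero $b_1,\dots,b_m\in Q$,
\begin{equation}\label{sum}
b_1R+\dots+b_mR=(Pb_1^{-1}\cap\dots\cap Pb_m^{-1})^\circ.
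\end{equation}

Suppose that the $b_i$ lie in $R$ and generate the right ideal $I$.
Then $I=L^\circ$ with $P\subseteq L\subseteq Pb_1^{-1}$. As $L/P$
is a direct summand of $Pb_1^{-1}/P$, it follows from
\eqref{factor} that $R/I$ is isomorphic to a direct summand of
$R/b_1R$. So $R/I$ has projective dimension at most one and $I$ is
projective. Thus $R$ is right semihereditary.

Let $0\neq b\in R$. We have $Tb=T$, because $Qb=Q$. Since $R/bR$ is
isomorphic to a direct summand of $T$, we get $(R/bR)b=R/bR$, that
is, $R=Rb+bR$. Hence $R$ is simple.

\smallskip
\emph{The proof of (3).} For a left $S$-module $X$, consider the
evaluation map
\[
\eta_X:X\longrightarrow\Hom_R(\Hom_S(X,T),T).
\]
Choose $0\neq b\in(P\oplus Sn')^\circ$ and let $X=Pb^{-1}/P$. The
isomorphism $R/bR\cong\Hom_S(X,T)$ of \eqref{factor} sends $1+bR$
to the inclusion $X\subseteq T$. So evaluation at this inclusion
identifies $\Hom_R(\Hom_S(X,T),T)$ with $\{t\in T:tb=0\}=X$, and
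$\eta_X$ is an isomorphism. Now $S(n'+P)\cong S$ is a direct
summand of $X$. Therefore $\eta_S$ is an isomorphism as well, which
means that $\End_R(T)=S$.

By \eqref{sum}, every finitely generated submodule of $Q/R$ has the
form $L^\circ/R$ with $L\subseteq P$. Write $L=S\varepsilon n$ with
$\varepsilon$ idempotent. The corresponding submodule of $T$ is
$\{t\in T:\varepsilon t=0\}=(1-\varepsilon)T$. Hence, if $T'$ is
any submodule of $T_R$ and $\mathfrak a$ is the right ideal
$\{\sigma\in S:\sigma T\subseteq T'\}$, then $T'=\mathfrak aT$.
Given $g\in\Hom_R(T',T)$, the map
$\mathfrak a\to\End_R(T)=S$, $\sigma\mapsto g\circ\sigma$, is right
$S$-linear. As $S$ is right self-injective, it is left
multiplication by some $\tau\in S$, and $\tau$ extends $g$. So
$T_R$ is quasi-injective.

Now let $f:I\to T$ be a homomorphism from a nonzero right ideal of
$R$, and choose $0\neq b\in I$. There is a $t\in T$ with $tb=f(b)$.
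The map $r\mapsto f(r)-tr$ factors through $I/bR\subseteq R/bR$.
Since $R/bR$ embeds in the quasi-injective module $T$, this map
extends to $R/bR$. Thus $f$ extends to $R$, and $T$ is injective by
Baer's criterion.

\smallskip
\emph{The proof of (4).} Let $M=R^m/K$ with $K$ finitely generated.
By (1), $K$ is a direct summand of a finitely generated free
module. By (3), $R_R$ has injective dimension at most one, and
hence so has $K$. Therefore $Q^m/K$ is injective. It contains $M$,
and it is finitely presented by (2). The injective hull of $M$ is a
direct summand of $Q^m/K$, so it is finitely presented.
\end{proof}

If we only ask about the injective hull of the ring itself, the
example can be made countable.

\begin{corollary}\label{countable}
There is a countable simple right semihereditary right Ore domain
of right global dimension two whose injective hull is finitely
presented.
\end{corollary}

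\begin{proof}
Let $(Q_0,R_0,q)$ be a countable elementary substructure of
$(Q,R,q)$. Each of the following facts, established above, is
expressed by first order sentences:
\begin{itemize}
\item $Q$ is the division ring of right fractions of $R$, and
$Q=R+qR\neq R$;
\item $\{r\in R:qr\in R\}$ is a $2$-generated right ideal;
\item $R=Rb+bR$ for every nonzero $b\in R$;
\item for each $m$, the kernel of every homomorphism $R^m\to R$ is
the image of an idempotent matrix.
\end{itemize}
So $R_0$ is a simple right semihereditary right Ore domain, not a
division ring, whose injective hull $Q_0$ is finitely presented. A
countable ring of weak global dimension at most one has right
global dimension at most two \cite{J}. Finally, $R_0$ is not right
hereditary, for otherwise it would be right artinian by \cite{DGL}.
\end{proof}

Over a right hereditary ring, finitely presented injective modules
have finite Goldie dimension (see \cite{Da,GDW,DGL}). For
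semihereditary domains the opposite extreme occurs.

\begin{corollary}
Over the domain $R$ of Theorem \ref{main}, the module $T=Q/R$ is
nonzero, cyclic, finitely presented and injective. It satisfies
$T\cong T\oplus T$ and has no uniform submodules.
\end{corollary}

\begin{proof}
The first sentence is contained in the theorem. We have
$T\cong\Hom_S(S,T)\cong\Hom_S(S^2,T)\cong T^2$. A nonzero cyclic
submodule of $T$ has the form $\sigma T$ with $0\neq\sigma\in S$,
and it is decomposable by Proposition \ref{ringS}(2).
\end{proof}

\section{Additional results.}

The domains constructed above have Goldie dimension one, whereas
$Q/R$ has infinite Goldie dimension. We now show that the latter is
unavoidable. The tool is a criterion of Camps and Dicks
\cite[Theorem 1]{CD}: a ring $R$ is semilocal if there is a bounded
function $\delta$ from $R$ to the nonnegative integers which
vanishes only on units and satisfies
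$\delta(a-aba)=\delta(a)+\delta(1-ab)$ for all $a,b\in R$.

\begin{theorem}\label{boundary}
Let $R$ be a semiprime right Goldie ring such that $Q=E(R_R)$ is
finitely generated. The following conditions are equivalent:
\begin{enumerate}
\item $R$ is semisimple.
\item $\Gdim(Q/R)$ is finite.
\item $R$ is semilocal.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that $Q$ is the classical right ring of fractions of $R$ and
that it is a semisimple ring.

$1)\Rightarrow2)$ In this case $Q=R$.

$2)\Rightarrow3)$ The bimodule $M=R\oplus Q/R$ has finite Goldie
dimension on the right. For $a\in R$, let $K(a)$ be the kernel of
left multiplication by $a$ on $M$ and put $\delta(a)=\Gdim K(a)$.
We have $K(a-aba)=K(a)\oplus K(1-ba)$, and multiplication by $a$
maps $K(1-ba)$ isomorphically onto $K(1-ab)$. So $\delta$ satisfies
the required identity. If $\delta(a)=0$, then $a$ has zero right
annihilator in $R$, so it is invertible in $Q$. Moreover,
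$a^{-1}+R\in K(a)=0$, and $a$ is a unit of $R$.

$3)\Rightarrow1)$ Let $J$ be the Jacobson radical of $R$. The
$Q$-$R$-bimodule $Q/QJ$ has finite length on the right. If $c\in R$
is a non zero-divisor, left multiplication by $c$ is an
automorphism of this right module. It maps the submodule
$(R+QJ)/QJ$ into itself, hence onto itself, so $c^{-1}\in R+QJ$.
Since $R+QJ$ is a left $R$-module, it contains every fraction
$ac^{-1}$. Thus $Q=R+QJ$, and $Q=R$ by Nakayama's lemma.
\end{proof}

It follows that, for semiprime right Goldie rings, the noetherian
hypothesis in Vinsonhaler's theorem can be weakened to the
requirement that finitely generated right modules have finite
Goldie dimension. It also follows that the two numerical values in
Theorem \ref{main} are the least possible.

\begin{corollary}
Let $R$ be a right Ore domain that is not a division ring, and let
$Q=E(R_R)$. Then $Q$ is not cyclic. If $Q$ and $E(Q/R)$ are
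finitely generated, then $|R|\geq\cc$.
\end{corollary}

\begin{proof}
If $Q=qR$, then $R=q^{-1}Q=Q$. For the second statement, Theorem
\ref{boundary} shows that $E=E(Q/R)$ contains an infinite direct
sum of nonzero submodules. The projections onto its partial sums
extend to at least $\cc$ different endomorphisms of $E$. As $E$ is
finitely generated and $R$ is infinite, $|\End_R(E)|\leq|R|$.
\end{proof}

A right Ore domain $R\neq Q$ cannot have $Q$ finitely generated on
the left, since finitely many fractions have a common right
denominator. Without the Ore condition there is no such
restriction, and the subring can even be hereditary on both sides.

\begin{theorem}\label{free}
For every field $k$ there are a division $k$-algebra $Q$, a free
subalgebra $R$ of infinite rank and elements $p,q\in Q$ such that
\[
Q=R+qR=R+Rp.
\]
\end{theorem}

\begin{proof}
Consider pairs $(Q,R)$, where $Q$ is a division $k$-algebra
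containing the rational function field $k(p,q)$, and $R$ is a free
subalgebra with a chosen set of free generators such that the sum
$R+Rq+pR+pRq$ is direct. One such pair is $(k(p,q),k)$.

Given a pair and an element $z\in Q$, form
$A=Q_k\langle x\rangle\subseteq Q'$ as in Section 2. The component
of degree $i$ of $A$ is $Q^{\otimes(i+1)}$, with tensor products
over $k$. Map the free product of $R$ and $k\langle x,y\rangle$ to
$A$ by fixing $R$ and $x$ and sending $y$ to $z-qx$. Let $R'$ be
the image and put $H=R\oplus Rq$. On leading terms, this
homomorphism maps the part of degree $i$ in $x,y$ isomorphically
onto $H^{\otimes i}\otimes R$. So it is injective, and $R'$ is free
on $x$, $z-qx$ and the generators of $R$.

Let $\mu,\nu\in\{0,1\}$. The leading term of a nonzero element of
$p^\mu R'q^\nu$ lies in $p^\mu Rq^\nu$ if its degree is $0$, and in
\[
p^\mu H\otimes H^{\otimes(i-1)}\otimes Rq^\nu
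\]
if its degree is $i\geq1$. In each degree these four spaces are
independent, because the sums $H+pH$ and $R+Rq$ are direct. Hence
$(Q',R')$ is again one of our pairs, and $z\in R'+qR'$.
Symmetrically, by using $z-xp$ we get a pair with $z\in R'+R'p$.

The union of a chain of such extensions is again a pair. So any
pair $(Q_m,R_m)$ can be enlarged to a pair $(Q_{m+1},R_{m+1})$ such
that $Q_m$ is contained in both $R_{m+1}+qR_{m+1}$ and
$R_{m+1}+R_{m+1}p$. The union of the resulting sequence has the
required properties.
\end{proof}

\section{Final remarks.}

Theorem \ref{main} shows that finiteness of injective hulls imposes
no artinian condition on a domain, as long as it is only required
of finitely presented modules. Our method does not reach all
finitely generated modules, which is the setting of the theorem of
Faith and Walker. The proof that $Q^m/K$ is injective uses that $K$
is finitely generated, and we have no control over the injective
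hull of $R/I$ for an infinitely generated right ideal $I$. We
therefore leave open the following question.

\begin{question}
Let $R$ be a right Ore domain over which every cyclic right module
has a finitely generated injective hull. Is $R$ a division ring?
\end{question}

By Theorem \ref{boundary}, it would suffice to prove that such a
ring is semilocal. This is the same point that arises for
hypercyclic rings: Caldwell \cite{Ca} proved that the commutative
ones are semilocal, and Osofsky's structure theorem \cite{O} takes
semilocality as a hypothesis.

\end{document}
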